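\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{\textbf{The first critical zero of a Dirichlet $L$-function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\mathfrak{a}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\noindent\stepcounter{remark}\textbf{Remark \theremark} }{\par\medskip}
\newenvironment{pf}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}
\begin{document}
\maketitle

\begin{abstract}
We bound, uniformly in the conductor, the mean square of the gaps between sign changes of an $L$-function on the critical line. We deduce unconditionally that every primitive Dirichlet $L$-function of conductor $q$ has a critical zero of height $O(q^{1/3+\eps})$. For newforms of square-free level $N$, the height is $O(N^{1/2+\eps})$.
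\end{abstract}

\tableofcontents

\section{Introduction and summary of the results}

More than two thirds of the non-trivial zeros of $\zeta(s)$ are now known to be simple and on the critical line (\cite{AF}, see also \cite{La}). The same holds for $L(s,\chi)$ when the primitive character $\chi$ is fixed and the height $T$ tends to infinity.

The first result in this direction is Hardy's theorem (\cite{Ha}) that there are infinitely many critical zeros. Hardy and Littlewood (\cite{HL}) found $\gg T$ of them up to height $T$. Selberg (\cite{Se}) obtained a positive proportion and Levinson (\cite{Le}) one third. Analogues for Dirichlet $L$-functions were given by Siegel (\cite{Si1}) and Hilano (\cite{Hi}), among others. For cusp forms, the analogue of Hardy's theorem goes back to Wilton (\cite{Wi}) and that of Selberg's theorem to Hafner (\cite{Haf}).

Much less is known when the conductor $q$ is large compared with $T$. Wu (\cite{Wu}) obtained a proportion of $41.72\%$ for each character, provided that $\ln q=o(\ln T)$. Small heights have been reached by averaging over characters (\cite{CIS}, \cite{HY}), but this says nothing about a given one. Siegel (\cite{Si2}) showed that each $L(s,\chi)$ has non-trivial zeros whose ordinates tend to $0$ as $q$ grows. His argument does not place them on the line.

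It is therefore natural to ask how high one must go before a given $L(s,\chi)$ is certain to vanish on the critical line, and in particular whether this happens below the height $q$. Hardy's proof, with the theta series estimated trivially, gives the height $q^{1+\eps}$. We have not found a smaller bound in the literature.

In this paper, we reduce the exponent to $1/3$. Let $t_1<\dots<t_n$ be the ordinates in $(0,T)$ of the zeros of odd order of $L(s,\chi)$ on the line $\Re s=1/2$. We put $t_0=0$, $t_{n+1}=T$ and
$$N_\chi^{\rm odd}(T)=n,\qquad D_\chi(T)=\sum_{j=0}^{n}(t_{j+1}-t_j)^2 .$$

\begin{theorem}\label{th:dir}
Let $\chi$ be a primitive character modulo $q\geq3$. For all $T\geq1$ and $\eps>0$,
$$D_\chi(T)\ll_\eps (qT)^\eps\left(T+\sqrt{qT}\right).$$
\end{theorem}

\begin{corollary}\label{cor:first}
For every primitive character $\chi$ modulo $q\geq 3$, the function $L(s,\chi)$ has a zero $\frac12+i\gamma$ of odd order with
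$$0<\gamma\ll_\eps q^{1/3+\eps}.$$
\end{corollary}

\begin{corollary}\label{cor:count}
If $1\leq T\leq q$, then
$$N_\chi^{\rm odd}(T)+1\gg_\eps T^{3/2}q^{-1/2-\eps}
\qquad\mbox{and}\qquad
\max_j\,(t_{j+1}-t_j)\ll_\eps (qT)^{1/4+\eps}.$$
\end{corollary}

\begin{remark}
No assumption is made on the factorisation of $q$, and all constants are effective. Corollary \ref{cor:count} gives a positive power of $q$ as a lower bound once $T\geq q^{1/3+\delta}$ for a fixed $\delta>0$, but it does not give a positive proportion. Corollary \ref{cor:first} is also far from the expected truth, since the Riemann hypothesis for $L(s,\chi)$ would put the zeros of \cite{Si2} on the line.
\end{remark}

The proof rests on a second moment. A real function which keeps its sign on long intervals has much of its Fourier transform near the origin. Here this transform is a theta series, evaluated close to one point of the boundary of its half-plane. Poisson summation at that point leaves a correlation of complete exponential sums over short shifts, which we estimate for every modulus.

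The same scheme applies in degree two, where a sup-norm bound of Khayutin, Nelson and Steiner (\cite{KNS}) replaces the exponential sums. We define $N_f^{\rm odd}(T)$ and $D_f(T)$ from $L(s,f)$ as above.

\begin{theorem}\label{th:mod}
Let $f$ be a holomorphic newform of even weight $k$ on $\Gamma_0(N)$, with $N$ square-free. For all $T\geq1$ and $\eps>0$,
$$D_f(T)\ll_{k,\eps}(NT)^\eps N^{1/2}T.$$
\end{theorem}

\begin{corollary}\label{cor:mod}
For such $f$, the function $L(s,f)$ has a zero $\frac12+i\gamma$ of odd order with $0<\gamma\ll_{k,\eps}N^{1/2+\eps}$, and
$$N_f^{\rm odd}(T)+1\gg_{k,\eps}T^{1-\eps}N^{-1/2-\eps}.$$
By modularity, this applies to every semistable elliptic curve over $\mathbb{Q}$ of conductor $N$.
\end{corollary}

\begin{remark}
The analytic conductor at height $T$ is $qT$ in the first case and $NT^2$ in the second. In both cases, critical zeros appear as soon as $T$ slightly exceeds its fourth root.
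\end{remark}

\paragraph*{Notations}
We write $e(x)=e^{2\pi ix}$, $\widehat Y(u)=\int_\R Y(t)e^{-iut}dt$, and $|I|$ for the length of an interval. The number of prime divisors of $q$ is $\omega(q)$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$ and, for cusp forms, on $k$.

\section{Background on Dirichlet $L$-functions and theta series}

The facts used here can be found in \cite{IK}, chapters 4 and 5. Let $\chi$ be primitive modulo $q\geq3$, with $\chi(-1)=(-1)^\a$ and $\a\in\{0,1\}$. The function
$$\Lambda(s,\chi)=\left(\frac q\pi\right)^{\frac{s+\a}2}\Gamma\left(\frac{s+\a}2\right)L(s,\chi)$$
is entire. By the functional equation, there is a constant $\xi$ of modulus $1$ such that $\xi\Lambda(\frac12+it,\chi)$ is real for real $t$. For $\Re\tau>0$, Mellin inversion and a shift of the contour give
\begin{equation}\label{eq:theta}
\theta(\tau):=\sum_{n\in\Z}\chi(n)n^\a e^{-\pi n^2\tau/q}
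=\frac1{2\pi}\int_\R\Lambda(\tfrac12+it,\chi)\,\tau^{-\frac14-\frac\a2-\frac{it}2}\,dt .
\end{equation}

Put $C=qT$. For $1\leq X\leq T$, let $\varphi=\frac\pi2-\frac1X$ and
$$Y_X(t)=\xi\,(X/q)^{1/4}(qX)^{-\a/2}\Lambda(\tfrac12+it,\chi)\,e^{\varphi t/2}.$$
By Stirling's formula, $|\Gamma(\frac14+\frac\a2+\frac{it}2)|\asymp(1+|t|)^{\a/2-1/4}e^{-\pi|t|/4}$. Writing $L(s)=L(s,\chi)$, we therefore have, for some constant $A$:
\begin{subequations}\label{eq:P}
\begin{align}
&Y_X\mbox{ is real and changes sign exactly at the zeros of odd order of }L(\tfrac12+it),\label{eq:P1}\\
&|Y_X(t)|\gg|L(\tfrac12+it)|\quad\mbox{for }X\leq t\leq2X,\label{eq:P2}\\
&|L(\tfrac12+it)|+e^{|t|/2X}|Y_X(t)|\ll(C+|t|)^A\quad\mbox{for }t\in\R.\label{eq:P3}
\end{align}
\end{subequations}
Taking $\tau=e^{2u+i\varphi}$ in (\ref{eq:theta}), we get
\begin{equation}\label{eq:hat}
|\widehat{Y_X}(u)|\ll(X/q)^{1/4}(qX)^{-\a/2}\,|\theta(e^{2u+i\varphi})|\qquad(|u|\leq1).
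\end{equation}

For small $u$ and large $X$, the point $\tau$ is close to $i$, so we expand $\theta$ there. Let $\eta=0$ if $q$ is even and $\eta=1$ if $q$ is odd, and put $b_0=-1-\eta q$. The function $n\mapsto\chi(n)e(b_0n^2/2q)$ has period $q$, and
$$e(-n^2/2q)=e(b_0n^2/2q)\,e(\eta n/2).$$
For $h\in\Z$, we set
$$G(h)=\frac1{\sqrt q}\sum_{x\bmod q}\chi(x)\,e\left(\frac{b_0x^2/2+hx}q\right),\qquad h_*=h-\frac{\eta q}2 .$$
We apply Poisson summation modulo $q$ to the function $y^\a e(\eta y/2)e^{-\pi y^2z/q}$. For $\Re z>0$, this yields
\begin{equation}\label{eq:poisson}
\theta(i+z)=z^{-1/2}\sum_{h\in\Z}G(h)\left(\frac{-ih_*}z\right)^{\a}\exp\left(-\frac{\pi h_*^2}{qz}\right).
\end{equation}

\section{Second moment of the theta series}

The aim of this section is the following bound for the low frequencies of $Y_X$.

\begin{proposition}\label{pro:band}
If $1\leq X\leq T$ and $1/X\leq U\leq1$, then
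$$\int_{-U}^U|\widehat{Y_X}(u)|^2du\ll C^\eps\left(U\big(X+\sqrt{qX}\big)+\sqrt X\right).$$
\end{proposition}

We treat the sums $G(h)$ in part \ref{ss:complete} and their correlations in part \ref{ss:corr}.

\subsection{Initial lemmas}\label{ss:complete}

We use Weil's bounds (\cite{IK}, chapter 11) in two cases. Let $g$ be a polynomial over $\mathbb{F}_p$ and $\psi$ a non-trivial character modulo $p$. Then $|\sum_x\psi(x)e(g(x)/p)|\leq2\sqrt p$ if $\deg g=2$ and $p\geq3$. Also $|\sum_xe(g(x)/p)|\leq2\sqrt p$ if $\deg g=3$ and $p\geq5$.

For prime powers, we use $p$-adic stationary phase (see \cite{IK}, chapter 12). Bounds of the type $p^{r/3}$ below are known in greater generality (\cite{CZ}). We give a full proof because we also need the dependence on $h$.

\begin{lemma}\label{lem:local}
Let $\psi$ be a primitive character modulo $p^r$. Let $b$ be an integer prime to $p$, which is even if $p$ is odd, and put
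$$G_p(h)=p^{-r/2}\sum_{x\bmod p^r}\Phi(x),\qquad \Phi(x)=\psi(x)\,e\left(\frac{bx^2/2+hx}{p^r}\right).$$
There is an integer $c$ prime to $p$, depending only on $\psi$, such that for all $h\in\Z$
$$|G_p(h)|^2\ll\min\left\{(h^2-4bc,p^r),\,p^{r/3}\right\}.$$
The implied constant is absolute.
\end{lemma}

\begin{pf}
If $r=1$, then $p$ is odd and Weil's bound applies. If $p\leq3$ and $r<12$, the result is trivial. We exclude these cases and write $v$ for the $p$-adic valuation.

The $p$-adic logarithm identifies $1+2p\Z_p$ with $2p\Z_p$. Hence there is an integer $c$ such that
\begin{equation}\label{eq:post}
\psi(1+z)=e\left(\frac{c\log_p(1+z)}{p^r}\right)\qquad(z\in2p\Z_p).
\end{equation}
This is Postnikov's formula, and $p\nmid c$ because $\psi$ is primitive. Put
$$Q(x)=bx^2+hx+c,\qquad\Delta=h^2-4bc=Q'(x)^2-4bQ(x).$$
Let $m=\lceil r/3\rceil$ if $p\geq5$ and $m=\lceil r/3\rceil+1$ if $p\leq3$. Then $2m\leq r\leq3m$. For $z\in p^m\Z_p$, we have $\log_p(1+z)\equiv z-z^2/2\pmod{p^r}$. So, for a unit $x$,
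$$\Phi(x+p^my)=\Phi(x)\,e\left(\frac{A_1y+p^mA_2y^2}{p^{r-m}}\right),\qquad
A_1=\frac{Q(x)}x,\quad A_2=\frac{bx^2-c}{2x^2}.$$
Note that $A_2\in\Z_p$, also for $p=2$, and that
\begin{equation}\label{eq:Qprime}
Q'(x)=A_1+2xA_2 .
\end{equation}

Let $j=\min\{v(A_2),r-2m\}$. The sum over $y\bmod p^{r-m}$ is a quadratic Gauss sum, whose squared modulus is at most
$$p^{r-m}(2p^mA_2,p^{r-m})\leq2p^{r+j}.$$
The shift $y\mapsto y+p^{r-2m-j}$ shows that it vanishes unless
\begin{equation}\label{eq:stat}
v(Q(x))\geq m+j .
\end{equation}
Call a class of units $x\bmod p^m$ stationary if (\ref{eq:stat}) holds. For such a class, (\ref{eq:Qprime}) gives $v(Q'(x))\geq j$, so $p^j\mid\Delta$. Moreover $j\leq r-2m\leq r/3$. Each stationary class thus contributes $O(p^{j/2})$ to $G_p(h)$, which is acceptable. It remains to count these classes.

\medskip\noindent$\bullet$ \emph{Classes with $j<r-2m$.} Here $j\leq m-1$, and $j\leq m-4$ if $p=2$. By (\ref{eq:Qprime}) and (\ref{eq:stat}), we have $v(Q'(x))=j+v(2)$ and $v(Q(x))>2v(Q'(x))$. By Hensel's lemma, $x$ is congruent modulo $p^{m-v(2)}$ to a root of $Q$ in $\Z_p$. There are at most four such classes.

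\medskip\noindent$\bullet$ \emph{Classes with $j=r-2m$.} Put $w=Q'(x)=2bx+h$. Then
$$p^{r-2m}\mid w,\qquad w^2\equiv\Delta\pmod{p^{r-m}}.$$
If $p\leq3$, the first condition leaves at most $2p^{3m-r}\ll1$ classes. Now let $p\geq5$, so that $r\geq3m-2$ and $w$ determines $x$.

Suppose that $p^{r-m}\nmid\Delta$. Then $2v(w)=v(\Delta)<r-m$, and $w$ is determined up to sign modulo $p^{r-m-v(w)}$. This exponent is an integer at least $(r-m+1)/2\geq m-\frac12$, so there are at most two classes.

Suppose that $p^{r-m}\mid\Delta$. Then $v(w)\geq(r-m)/2$, which leaves one class unless $r=3m-2$. In that last case $m\geq2$, and the classes in question make up the single class $x_0\bmod p^{m-1}$, where $x_0=-h/2b$ is a $p$-adic unit. At $x_0$, both $A_1$ and $A_2$ are divisible by $p^{2m-2}$. Expanding (\ref{eq:post}) to the third order, which suffices since $4(m-1)\geq r$, we find
$$\Phi(x_0+p^{m-1}y)=\Phi(x_0)\,e\left(\frac{p^{2-2m}A_1y+c\,(3x_0^3)^{-1}y^3}p\right).$$
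By Weil's bound, the contribution to $|G_p(h)|$ is at most
$$p^{-r/2}p^{r-m}\cdot2\sqrt p=2p^{(m-1)/2}.$$
This is acceptable, since $p^{m-1}\mid\Delta$ and $m-1\leq r/3$.
\end{pf}

\begin{lemma}\label{lem:interval}
For every interval $I$ and $\nu\in\{1,2\}$,
$$\sum_{h\in I}|G(h)|^\nu\ll q^\eps\left(|I|+q^{\nu/6}\right).$$
\end{lemma}

\begin{pf}
In the definition of $G(h)$, write $x=\sum_{p^r\|q}(q/p^r)x_p$. The cross terms in $b_0x^2/2q$ are integers. Hence $|G(h)|=\prod_p|G_p(h)|$, where $\psi$ is the $p$-component of $\chi$ and $b=b_0q/p^r$. This $b$ is prime to $p$, and is even when $p$ is odd. By lemma \ref{lem:local} and the Chinese remainder theorem, there is an integer $g$ prime to $q$ such that
$$|G(h)|^\nu\ll q^\eps\min\left\{(h^2-4g,q),\,q^{\nu/6}\right\}.$$
For $d\mid q$, the congruence $h^2\equiv4g\pmod d$ has $O(2^{\omega(d)})$ solutions. The sum is therefore
$$\ll q^\eps\sum_{d\mid q}\min\{d,q^{\nu/6}\}\left(\frac{|I|}d+1\right),$$
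which gives the result.
\end{pf}

\subsection{Correlations over short shifts}\label{ss:corr}

\begin{lemma}\label{lem:corr}
For $K\geq1$ and $W>0$,
$$\sum_{\substack{|h_*|,|h'_*|\leq K\\|h_*^2-h_*'^2|\leq W}}|G(h)G(h')|\ll(qK)^\eps\left(K+W+\sqrt q\right).$$
\end{lemma}

\begin{pf}
By symmetry, we may assume $|h'_*|\leq|h_*|$. Let $R_0=\max\{1,\sqrt W\}$. We split the sum into $O(\ln2K)$ blocks. The first is $|h_*|\leq R_0$, for which we put $R=R_0$. The others are $R<|h_*|\leq2R$ with $R_0\leq R\leq K$.

In a given block, put $\ell=1+W/R$. Then
$$0\leq|h_*|-|h'_*|\leq\ell,\qquad\ell\leq2R,\qquad R\ell\ll K+W .$$
In particular, once one of $h,h'$ is fixed, the other lies in two intervals of length $\ell$.

If $\ell\geq q^{1/6}$, we apply lemma \ref{lem:interval} with $\nu=1$, first to $h'$ and then to $h$. The block contributes $\ll q^\eps R\ell$.

If $\ell<q^{1/6}$, we use $|G(h)G(h')|\leq|G(h)|^2+|G(h')|^2$ and lemma \ref{lem:interval} with $\nu=2$. The block contributes $\ll q^\eps\ell(R+q^{1/3})\leq q^\eps(R\ell+\sqrt q)$.
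\end{pf}

\subsection{Proof of proposition \ref{pro:band}}

For $|u|\leq1$, let $z=z(u)=e^{2u+i\varphi}-i=i(e^{2u-i/X}-1)$. Then
\begin{equation}\label{eq:z}
|z|\asymp|u|+\frac1X,\qquad\Re z\asymp\frac1X,\qquad|z(u)-z(u')|\asymp|u-u'| .
\end{equation}
We cover $[-U,U]$ by $O(\ln C)$ sets
$$J_V=\{u\in[-1,1]:\ V\leq|u|+1/X\leq2V\},\qquad 1/X\leq V\leq2U.$$
Fix $V$, put $K=V\sqrt{qX}$ and define, for $\Re w>0$,
$$P(w)=\sum_{h\in\Z}G(h)\,(h_*/K)^\a\,e^{-\pi h_*^2w/q}.$$
By (\ref{eq:hat}) and (\ref{eq:poisson}),
\begin{equation}\label{eq:step1}
|\widehat{Y_X}(u)|^2\ll(X/q)^{1/2}V^{-1}|P(1/z(u))|^2\qquad(u\in J_V).
\end{equation}

We first replace the curve $1/z(u)$ by a vertical segment. Let $\sigma=1/(XV^2)$, so that $\sigma\leq1/V$. For $u\in J_V$, (\ref{eq:z}) gives $\Re(1/z)\asymp\sigma$ and $|1/z|\asymp1/V$. Since $|P|^2$ is subharmonic, $|P(1/z)|^2$ is at most the mean of $|P|^2$ on the disc of centre $1/z$ and radius $\frac12\Re(1/z)$.

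Moreover $|1/z(u)-1/z(u')|\asymp V^{-2}|u-u'|$ on $J_V$. A given point therefore lies in this disc only for a set of $u$ of measure $O(\sigma V^2)$. The discs have area $\asymp\sigma^2$ and lie in a region $x\asymp\sigma$, $|y|\ll1/V$. Hence
\begin{equation}\label{eq:step2}
\int_{J_V}|P(1/z(u))|^2du\ll V^2\sup_{x\asymp\sigma}\int_{|y|\ll1/V}|P(x+iy)|^2dy .
\end{equation}

Next, we majorise the indicator function of the range of $y$ by a non-negative function of integral $O(1/V)$, whose Fourier transform is supported in $[-\pi V,\pi V]$. A suitably dilated multiple of the Fej\'er kernel will do. We open the square and use $\sigma/q=K^{-2}$. For some absolute $c_0>0$, this gives
\begin{equation}\label{eq:step3}
\int_{|y|\ll1/V}|P(x+iy)|^2dy\ll\frac1V\sum_{|h_*^2-h_*'^2|\leq qV}|G(h)G(h')|\,e^{-c_0(h_*^2+h_*'^2)/K^2}.
\end{equation}
Since $|G(h)|\leq\sqrt q$, the terms in which $|h_*|$ or $|h'_*|$ exceeds $(1+K)\ln C$ contribute $O(1)$ to the sum. We apply lemma \ref{lem:corr} with $W=qV$ to the other terms. Together with (\ref{eq:step1}) and (\ref{eq:step2}), this gives
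\begin{align*}
\int_{J_V}|\widehat{Y_X}(u)|^2du&\ll C^\eps(X/q)^{1/2}\left(V\sqrt{qX}+qV+\sqrt q\right)\\
&=C^\eps\left(V\big(X+\sqrt{qX}\big)+\sqrt X\right).
\end{align*}
Summing over $V$ completes the proof.\hfill$\Box$

\section{Gaps between zeros on the critical line}\label{sec:gaps}

We now pass from low frequencies to sign changes, in a form which also covers cusp forms. The comparison of $|\int Y|$ with $\int|Y|$ on short intervals is due to Hardy and Littlewood (\cite{HL}). For its combination with Plancherel's formula, see \cite{Ti}, chapter X. Gaussian weights were used to count long gaps by Ivi\'c and Jutila (\cite{IJ}).

\begin{proposition}\label{pro:gaps}
Let $L(s)=\sum a(n)n^{-s}$ be entire and of polynomial growth in vertical strips, with $a(1)=1$ and $|a(n)|$ at most the number of divisors of $n$. Let $B,C\geq T\geq1$. Suppose that for each $X\in[1,T]$ there is a continuous function $Y_X$ which satisfies \emph{(\ref{eq:P})} and, for every $\eps>0$,
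\begin{equation}\label{eq:P4}
\int_{-U}^U|\widehat{Y_X}(u)|^2du\ll C^\eps\left(UB+\sqrt B\right)\qquad(1/X\leq U\leq1).
\end{equation}
Then the sum $D(T)$ of the squared gaps attached to $L$ is $O(C^\eps B)$.
\end{proposition}

Since $D(T)\leq T^2\leq C^2$, we may assume that $C$ is large. We begin with a lemma, under the same hypotheses.

\begin{lemma}\label{lem:HL}
Let $H\geq4$. Let $I_1,\dots,I_R$ be disjoint open subintervals of $[X,2X]$, each of length at least $4H\ln C$, on each of which $Y_X$ does not change sign. Then
$$\sum_{r=1}^R|I_r|\ll\int_\R|\widehat{Y_X}(u)|^2e^{-H^2u^2/2}du .$$
\end{lemma}

\begin{pf}
We may assume $R\geq1$, so that $H\leq X\leq C$. Let $g(t)=(\sqrt\pi H)^{-1}e^{-t^2/H^2}$, for which $\widehat g(u)=e^{-H^2u^2/4}$. Moving the line of integration to $\Re s=2$ and integrating term by term, we get for all real $x$
$$\int_\R L(\tfrac12+it)g(x-t)dt=\sum_{n\geq1}\frac{a(n)}{n^{1/2+ix}}\,e^{-(H\ln n)^2/4}.$$
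As $H\geq4$, the terms with $n\geq2$ add up to less than $1/2$ in absolute value. Hence $\int|L(\frac12+it)|g(x-t)dt\geq1/2$.

Let $x$ lie in the middle half of $I_r$. If $t\notin I_r$, then $|x-t|\geq H\ln C$. By (\ref{eq:P3}), such $t$ contribute $O(1/C)$ to the integrals of $|Y_X(t)|$ and $|L(\frac12+it)|$ against $g(x-t)$. Since $Y_X$ keeps its sign on $I_r$, (\ref{eq:P2}) gives
$$|Y_X*g(x)|=\int_{I_r}|Y_X(t)|g(x-t)dt+O(1/C)\gg1 .$$
Therefore $\sum_r|I_r|\ll\int|Y_X*g|^2$, and Plancherel's formula ends the proof.
\end{pf}

\subsection{Proof of proposition \ref{pro:gaps}}

Fix $X\in[1,T]$. The sign changes of $Y_X$ cut $[X,2X]$ into intervals. We claim that the squares of their lengths add up to $O(C^\eps B)$.

The intervals of length less than $4\ln^2C$ contribute $O(X\ln^2C)$. Let $4\ln^2C\leq\lambda\leq X$, and suppose that $R\geq1$ of the intervals have length in $[\lambda,2\lambda)$. We apply lemma \ref{lem:HL} with $H=\lambda/(4\ln C)$, and put $U=(\ln C)/H$, so that $1/X\leq U\leq1$.

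By (\ref{eq:P3}), the $L^2$-norm of $Y_X$ is bounded by a fixed power of $C$. The range $|u|>U$ thus contributes $O(1)$ to the integral in the lemma. By (\ref{eq:P4}),
$$R\lambda\ll C^\eps\left(\frac B\lambda+\sqrt B\right).$$
Since $R\geq1$, this forces $\lambda\ll C^\eps\sqrt B$. Multiplying the inequality by $\lambda$, we get $R\lambda^2\ll C^\eps B$. The claim follows on summing over dyadic values of $\lambda$.

Finally, the points $1,2,4,\dots$ cut each gap $(t_j,t_{j+1})$ into $O(\ln C)$ pieces. By the Cauchy--Schwarz inequality, $(t_{j+1}-t_j)^2$ is $O(\ln C)$ times the sum of the squared lengths of its pieces. The pieces inside $[0,1]$ contribute at most $1$. For the others, we use (\ref{eq:P1}) and the claim for each power of two $X\leq T$.\hfill$\Box$

\subsection{Proof of theorem \ref{th:dir} and of its corollaries}

By proposition \ref{pro:band}, condition (\ref{eq:P4}) holds with $C=qT$ and $B=T+\sqrt{qT}$. Theorem \ref{th:dir} now follows from proposition \ref{pro:gaps}.

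If there is no critical zero of odd order with ordinate in $(0,T)$, then
$$T^2=D_\chi(T)\ll(qT)^\eps\left(T+\sqrt{qT}\right).$$
Hence $T\ll q^{1/3+\eps}$, which is corollary \ref{cor:first}.

For $T\leq q$, the theorem reads $D_\chi(T)\ll q^\eps\sqrt{qT}$. Corollary \ref{cor:count} then follows from the inequalities
\begin{equation}\label{eq:CS}
T^2\leq\left(N_\chi^{\rm odd}(T)+1\right)D_\chi(T),\qquad\max_j\,(t_{j+1}-t_j)^2\leq D_\chi(T).
\end{equation}

\section{The case of newforms}

This section contains the proof of theorem \ref{th:mod}. As in Wilton's work (\cite{Wi}), the only property of $f$ needed for (\ref{eq:P4}) is a bound for
$$M=\sup_{\Im z>0}\,(\Im z)^{k/2}|f(z)| .$$
We normalise $f(z)=\sum\lambda_f(n)n^{(k-1)/2}e(nz)$ by $\lambda_f(1)=1$. By Deligne's bound, the coefficients of $L(s,f)=\sum\lambda_f(n)n^{-s}$ satisfy the condition of proposition \ref{pro:gaps}.

\begin{theorem}[Khayutin, Nelson and Steiner, \cite{KNS}]\label{th:KNS}
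Let $f$ be a holomorphic newform of weight $k$ on $\Gamma_0(N)$, with $N$ square-free. Let $\|f\|^2$ be the mean of $(\Im z)^k|f(z)|^2$ with respect to the hyperbolic probability measure on $\Gamma_0(N)\backslash\mathbb{H}$. Then $M\ll_\eps(kN)^{1/4+\eps}\|f\|$.
\end{theorem}

By Rankin--Selberg unfolding and the standard upper bound for the symmetric square at $1$ (see \cite{IK}, chapter 5),
$$\|f\|^2=\frac{\Gamma(k)}{(4\pi)^k}\,\underset{s=1}{\rm Res}\sum_{n\geq1}\frac{\lambda_f(n)^2}{n^s}\ll L(1,{\rm Sym}^2f)\ll N^\eps .$$
Thus $M\ll N^{1/4+\eps}$.

The completed function
$$\Lambda(s,f)=\left(\frac{\sqrt N}{2\pi}\right)^{s+\frac{k-1}2}\Gamma\left(s+\frac{k-1}2\right)L(s,f)$$
is entire, and $\xi\Lambda(\frac12+it,f)$ is real for a suitable $\xi\in\{1,i\}$. For $\Re\tau>0$, Mellin inversion gives
$$f\left(\frac{i\tau}{\sqrt N}\right)=\frac1{2\pi}\int_\R\Lambda(\tfrac12+it,f)\,\tau^{-\frac k2-it}dt .$$
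Put $C=NT^2$. For $1\leq X\leq T$ and $\varphi=\frac\pi2-\frac1X$, let
$$Y_X(t)=\xi\,N^{-k/4}X^{-(k-1)/2}\Lambda(\tfrac12+it,f)\,e^{\varphi t}.$$
Stirling's formula and the convexity bound show that (\ref{eq:P}) holds.

Take $\tau=e^{u+i\varphi}$. The point $i\tau/\sqrt N$ has imaginary part $e^u\sin(1/X)/\sqrt N$. Hence, for all real $u$,
$$|\widehat{Y_X}(u)|=2\pi N^{-k/4}X^{-(k-1)/2}e^{ku/2}\left|f\left(\frac{i\tau}{\sqrt N}\right)\right|\ll X^{1/2}M .$$
Consequently
$$\int_{-U}^U|\widehat{Y_X}(u)|^2du\ll UXM^2\ll UTN^{1/2+\eps}.$$
This is (\ref{eq:P4}) with $B=N^{1/2}T$, and proposition \ref{pro:gaps} gives theorem \ref{th:mod}.

If there is no critical zero of odd order with ordinate in $(0,T)$, then $T^2=D_f(T)$, whence $T\ll N^{1/2+\eps}$. The lower bound for $N_f^{\rm odd}(T)$ follows as in (\ref{eq:CS}). This proves corollary \ref{cor:mod}.

\begin{remark}
The level is assumed square-free only in order to bound $M$. For any level, the proof gives $D_f(T)\ll(NT)^\eps T(1+M^2)$. Any further progress on the sup-norm problem therefore lowers the bound for the first critical zero.
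\end{remark}

\begin{thebibliography}{KNS}
\bibitem[AF]{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
\bibitem[CIS]{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Critical zeros of Dirichlet $L$-functions}, arXiv:1105.1177.
\bibitem[CZ]{CZ} T. Cochrane and Z. Zheng, \emph{Pure and mixed exponential sums}, Acta Arith. 91 (1999).
\bibitem[Haf]{Haf} J. L. Hafner, \emph{Zeros on the critical line for Dirichlet series attached to certain cusp forms}, Math. Ann. 264 (1983).
\bibitem[Har]{Ha} G. H. Hardy, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris 158 (1914).
\bibitem[HL]{HL} G. H. Hardy and J. E. Littlewood, \emph{The zeros of Riemann's zeta-function on the critical line}, Math. Z. 10 (1921).
\bibitem[Hi]{Hi} T. Hilano, \emph{On the distribution of zeros of Dirichlet's $L$-function on the line $\sigma=1/2$}, Proc. Japan Acad. 52 (1976).
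\bibitem[HY]{HY} Z. Hua and X. Yang, \emph{Simple and distinct zeros in a prime-modulus Dirichlet family from near-microscopic to polylogarithmic heights}, arXiv:2608.16034.
\bibitem[IJ]{IJ} A. Ivi\'c and M. Jutila, \emph{Gaps between consecutive zeros of the Riemann zeta-function on the critical line}, Monatsh. Math. 105 (1988).
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem[KNS]{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms and the sup-norm problem II}, Forum Math. Pi 12 (2024).
\bibitem[La]{La} Y. Lamzouri, \emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.
\bibitem[Le]{Le} N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. 13 (1974).
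\bibitem[Se]{Se} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I (1942), no. 10.
\bibitem[Si1]{Si1} C. L. Siegel, \emph{Contributions to the theory of the Dirichlet $L$-series and the Epstein zeta-functions}, Ann. of Math. 44 (1943).
\bibitem[Si2]{Si2} C. L. Siegel, \emph{On the zeros of the Dirichlet $L$-functions}, Ann. of Math. 46 (1945).
\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford, 1986.
\bibitem[Wi]{Wi} J. R. Wilton, \emph{A note on Ramanujan's arithmetical function $\tau(n)$}, Proc. Cambridge Philos. Soc. 25 (1929).
\bibitem[Wu]{Wu} X. Wu, \emph{The twisted mean square and critical zeros of Dirichlet $L$-functions}, arXiv:1802.09704.
\end{thebibliography}

\end{document}
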